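\documentclass[11pt]{article}
\usepackage{amsthm,amsfonts,amsmath,amssymb,mathrsfs}

\title{The Conley conjecture in hyperk\"ahler Floer theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\sN}{\mathscr{N}}
\newcommand{\tF}{\widetilde{F}}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\cx}{\mathsf{x}}
\newcommand{\cy}{\mathsf{y}}
\newcommand{\cz}{\mathsf{z}}
\newcommand{\cw}{\mathsf{w}}
\newcommand{\inner}[2]{\langle #1,#2\rangle}

\begin{document}

\maketitle

\begin{abstract}
We prove the analogue of the Conley conjecture for the Fueter equation.
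For every Hamiltonian perturbation, the Fueter equation for maps from the
$3$-torus to a compact flat hyperk\"ahler manifold has infinitely many
geometrically distinct contractible solutions on the finite covers of the
torus. No nondegeneracy is assumed. The result extends to a class of
divergence free frames on other $3$-manifolds, with examples on all oriented
torus bundles over the circle. The proof uses no index theory. It rests on a
squaring operation in characteristic two, which relates the hypersymplectic
action on one cover to the action on its double cover.
\end{abstract}

\section{Introduction}\label{sec:intro}

This paper is about the new solutions of the perturbed Fueter equation that
appear when the source is replaced by a finite cover. Let $X$ be a compact
flat hyperk\"ahler manifold of positive dimension, with complex structures
$I,J,K$. Let $M$ be a closed connected $3$-manifold with a volume form
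$\sigma$ of total volume one and a frame $v_1,v_2,v_3$ of volume preserving
vector fields. Given a smooth function $H:X\times M\to\R$, we study the maps
$f:M\to X$ that satisfy
\begin{equation}\label{eq:fueter}
I\p_{v_1}f+J\p_{v_2}f+K\p_{v_3}f=\nabla H(f).
\end{equation}
The universal cover of $X$ is a quaternionic vector space $V$, and the left
hand side defines a symmetric elliptic operator $D$ on functions with values
in $V$. The contractible solutions of~\eqref{eq:fueter} are the critical
points of the {\it hypersymplectic action}
\begin{equation}\label{eq:action}
\sA_H(f):=\int_M\Bigl(\tfrac12\inner{Df}{f}-H(f)\Bigr)\,\sigma ,
\end{equation}
where $f$ has been lifted to $V$.

Hohloch, Noetzel and Salamon~\cite{HNS} discovered that this functional
behaves like the action of classical mechanics, with $M$ in the role of time.
For tori and Cartan hypercontact manifolds they constructed its Floer
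homology, identified it with $H_*(X;\Z_2)$, and deduced an analogue of the
Arnold conjecture. Ginzburg and Hein~\cite{GH1,GH2} proved the degenerate
version by a finite dimensional reduction and extended it to sources of higher
dimension. Salamon~\cite{S} treated regular divergence free frames on
arbitrary $3$-manifolds. We use the variational principle of~\cite{HNS} to
settle the companion problem, the analogue of the Conley conjecture.

\subsection*{Subharmonic solutions}

The frame, the volume form and $H$ lift to each connected finite cover of $M$.
A contractible solution of~\eqref{eq:fueter} on such a cover is called a
{\it subharmonic}. Its {\it mean action} is its action divided by the degree
of the cover. Two subharmonics are {\it geometrically distinct} if their lifts
to the universal cover of $M$ are not related by a deck transformation. This
is the case whenever their mean actions differ.

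The lower bounds of Arnold type are the same on every cover, so they can be
met by lifts of the solutions on $M$ itself. The question is whether finitely
many solutions can account for all subharmonics. It is not taken up in the
papers just cited, and we know of no earlier answer, even for nondegenerate
Hamiltonians.

\medskip\noindent{\bf Theorem~A.}
{\it Let $M=\R^3/\Z^3$ with a constant frame, let $X$ be a compact flat
hyperk\"ahler manifold, and let $H:X\times M\to\R$ be any smooth function.
Then~\eqref{eq:fueter} has infinitely many geometrically distinct
subharmonics. If each finite cover of $M$ carries only finitely many
contractible solutions then, for every $\ell>0$, there is a subharmonic that
has no nonzero period $\gamma\in\Z^3$ of length at most~$\ell$.}

\subsection*{Cyclic covers}

The solutions in Theorem~A are found in towers of double covers. A surjective
homomorphism $\alpha:\pi_1(M)\to\Z$ determines an infinite cyclic cover
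$M_\infty\to M$ with generating deck transformation $\tau$, and finite covers
$M_k:=M_\infty/\tau^k$. Choose a smooth function $\phi:M_\infty\to\R$ with
$\phi\circ\tau=\phi+1$. Then $d\phi$ descends to $M$, and we put
$$
\lambda_a:=\int_Md\phi(v_a)\,\sigma,\qquad
I_\alpha:=\lambda_1I+\lambda_2J+\lambda_3K .
$$
Call $\alpha$ {\it regular} if $I_\alpha\ne0$ and every function
$\psi:M_\infty\to V\otimes\C$ that satisfies
$$
D\psi=0,\qquad \psi\circ\tau=e^{\ii\theta}\psi
$$
for some $\theta\in\R$ is constant. This condition does not involve $H$.
For a constant frame on the $3$-torus every $\alpha$ is regular. Every
oriented torus bundle over the circle has a frame with a regular class (see
Appendix~\ref{app:regular}).

\medskip\noindent{\bf Theorem~B.}
{\it Assume $\alpha$ is regular, and let $H:X\times M\to\R$ be any smooth
function. Then at least one of the following holds.

\smallskip\noindent{\bf (a)}
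For some $j\ge0$, equation~\eqref{eq:fueter} has uncountably many contractible
solutions on $M_{2^j}$.

\smallskip\noindent{\bf (b)}
The mean actions of the contractible solutions on the covers $M_{2^j}$,
$j\ge0$, form an infinite set.

\smallskip\noindent
In either case there are infinitely many geometrically distinct subharmonics.}

\medskip\noindent{\bf Example.}
Alternative~(a) cannot be omitted. Take $M=\T^3$ with a constant frame,
$X=\mathbb{H}/\Z^4$, and $H(x)=\cos(2\pi\,\mathrm{Re}\,x)$. Then $\nabla H$ is
real, so $D(\nabla H(f))$ is imaginary. Applying $D$ to~\eqref{eq:fueter} we
find that $\mathrm{Re}\,f$ is harmonic, and hence constant, for every
subharmonic $f$. Thus $Df$ is constant. It has mean value zero, so $f$ is
constant. The subharmonics therefore form two $3$-tori and have only two mean
actions.

\medskip\noindent{\bf Remark.}
If $X$ is a torus, both theorems hold in each homotopy class that contains a
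solution $f_0$ of~\eqref{eq:fueter} with $H=0$. To see this, replace $H(x,y)$
by $H(x+f_0(y),y)$. The dimension of $M$ plays no role in the proofs. All we
use is that $D$ is an elliptic operator built from constant skew-symmetric
matrices and volume preserving vector fields, that $\alpha$ is regular with
$I_\alpha$ invertible, and that $\dim X$ is divisible by four. So the results
also hold for the Clifford equations of~\cite{GH1} on the tori $\T^d$, $d\ge2$.

\subsection*{The classical conjecture}

Conley conjectured that every Hamiltonian diffeomorphism of a torus has
infinitely many periodic points. Under nondegeneracy assumptions this was
proved by Conley--Zehnder~\cite{CZ} and, for aspherical manifolds, by
Salamon--Zehnder~\cite{SZ}. Hingston~\cite{Hi} proved the conjecture in full,
and Ginzburg~\cite{G} extended her theorem to aspherical manifolds.
Mazzucchelli~\cite{M} gave a proof for tori with generating functions.
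See~\cite{GG} for a survey.

These proofs start from the fact that the local homology of an iterated orbit
lies in degrees that differ from the mean index by at most half the dimension
of the phase space. That is what singles out the symplectically degenerate
maxima of~\cite{Hi,G}. For equation~\eqref{eq:fueter} the phase space is
infinite dimensional and this estimate is not available. Nor is the nullity
bounded in terms of $\dim X$. Periodic Dirac operators with matrix potentials
can even have flat bands, as they do in dimension two~\cite{BEWZ}, and the
nullity then grows in proportion to the degree of the cover.

\subsection*{The method}

We follow the fundamental class of $X$ through the tower $M_{2^j}$. Two maps
on $M_k$ can be cut open and glued to a map on $M_{2k}$. In a finite
dimensional model this gives a product that sends the square of the
fundamental class to the fundamental class, is commutative up to homotopy, and
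raises the action by at most a constant independent of $k$.

Suppose that Theorem~B fails. Then, in a window of action values, the
fundamental class is represented by a relative cycle that lifts to the
universal cover of $X$. In characteristic two the products of different lifts
cancel in pairs, so the square of a single lift represents the next
fundamental class. The commutativity homotopy doubles the length of the
window, and it does not enlarge the region of $V$ in which the cycle lives.
After many steps we have a cycle of bounded size that survives in a very long
window. But the square of a cycle of size $\rho$ becomes zero when the window
is raised by $4\rho^2$. This is a contradiction.

Several ingredients have a history. The model combines the saddle point
reduction of Amann--Zehnder~\cite{AZ} with Chaperon's discrete
action~\cite{Ch}. The minimax values, and their behaviour under products, go
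back to Viterbo~\cite{V}. The commutativity homotopy moves the point at which
one loop is inserted into the other, as in string topology~\cite{CS}. The
chain level formula for the square is the usual one involving Steenrod's
cup-one product. Power operations on Floer homology were introduced by
Seidel~\cite{Se} and have been applied to periodic orbits in~\cite{CGG,BSWX}.
\c{C}ineli~\cite{Ci} related the classical Conley conjecture to the nilpotence
of a local product.

Our argument produces covers whose degrees are powers of two. We do not prove
that new solutions exist for every large prime degree, as is known in the
classical case.

Section~\ref{sec:model} replaces the action on $M_k$ by a function of finitely
many variables and shows that it is almost additive under cutting and pasting.
Section~\ref{sec:glue} constructs the gluing map and the commutativity
homotopy. The squaring operation is the subject of Section~\ref{sec:square},
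and Theorems~A and~B are proved in Section~\ref{sec:proof}. An appendix gives
the examples of regular classes.

\section{A finite dimensional model}\label{sec:model}

Fix a regular class $\alpha$. By Bieberbach's theorem, $X$ is finitely covered
by a torus $V/\Lambda$. A contractible solution in $X$ has a finite nonzero
number of lifts to this torus, and they all have the same action. Until the
end of the proof of Theorem~B we may therefore assume that
$$
X=V/\Lambda,\qquad \dim V=2n .
$$
The integer $n$ is positive and even.

\subsection*{The Green operator}

The set $\Omega:=\phi^{-1}([0,1))$ is a fundamental domain in $M_\infty$. Put
$\sH:=L^2(\Omega,V)=L^2(M,V)$. We identify $u\in L^2(M_k,V)$ with the sequence
$u_t:=u\circ\tau^t|_\Omega\in\sH$, where $t\in\Z/k$. Let $\iota:V\to\sH$ be the
inclusion of the constants. Its adjoint $\iota^*$ is the mean value. Both
operators act on sequences term by term.

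A summable family $(T_j)_{j\in\Z}$ of bounded operators on $\sH$ acts on
$L^2(M_k,V)$, for every $k$, by
$$
(Tu)_t:=\sum_{j\in\Z}T_ju_{t+j}.
$$
We call $T$ a {\bf convolution}. It is {\bf symmetric} if $T_{-j}=T_j^*$.

Since $I_\alpha$ is skew-symmetric and invertible, there are linear coordinates
$\zeta=(q,p)\in\R^n\times\R^n$ on $V$ in which
$\inner{I_\alpha\zeta}{\hat\zeta}=\hat p\cdot q-\hat q\cdot p$. Define a
symmetric operator $L$ on $V^{\Z/k}$ by
$$
\tfrac12\inner{L\zeta}{\zeta}=\sum_{t\in\Z/k}p_t\cdot(q_{t+1}-q_t).
$$
Its kernel consists of the constant sequences.

\begin{lemma}\label{le:green}
There is a symmetric convolution $T$, whose terms $T_j$ are compact and decay
exponentially in norm, with the following property. For all $k\ge1$ and
$u,w\in L^2(M_k,V)$ we have $Du=w$ if and only if there is a
$\zeta\in V^{\Z/k}$ such that
\begin{equation}\label{eq:green}
L\zeta=\iota^*w,\qquad u=\iota\zeta+Tw .
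\end{equation}
\end{lemma}

\begin{proof}
We complexify and put
$$
D_\theta:=D+\ii\theta\bigl(d\phi(v_1)I+d\phi(v_2)J+d\phi(v_3)K\bigr),
$$
so that $D(e^{\ii\theta\phi}\psi)=e^{\ii\theta\phi}D_\theta\psi$ for functions
$\psi$ on $M$. For real $\theta$ this operator is self-adjoint and elliptic.
As $\alpha$ is regular, $D_\theta$ is invertible for
$\theta\in\R\setminus2\pi\Z$ and the kernel of $D_0$ consists of the constants.
Hence
$$
\Gamma(\theta):=e^{\ii\theta\phi}D_\theta^{-1}e^{-\ii\theta\phi}
$$
is a family of compact operators on $\sH\otimes\C$ that is holomorphic near
$\R\setminus2\pi\Z$. It inverts $D$ on the functions with
$u\circ\tau=e^{\ii\theta}u$, and so it is $2\pi$-periodic.

Split $\sH$ into the constants and the functions of mean value zero. The
diagonal blocks of $D_\theta$ are $\ii\theta I_\alpha$ and $D^\perp+O(\theta)$,
where $D^\perp$ is invertible. The other two blocks are $O(\theta)$. The Schur
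complement is therefore $\ii\theta I_\alpha+O(\theta^2)$. It follows that
$\Gamma$ is defined for small complex $\theta\ne0$ and that
$$
\Gamma(\theta)=(\ii\theta)^{-1}\iota I_\alpha^{-1}\iota^*+O(1).
$$
On sequences $\zeta_t=e^{\ii t\theta}\zeta$ the operator $L$ acts by the matrix
$L(\theta)$ with
$$
\inner{L(\theta)\zeta}{\hat\zeta}
=(e^{\ii\theta}-1)\,\hat p\cdot q-(1-e^{-\ii\theta})\,\hat q\cdot p .
$$
This matrix is invertible for $\theta\notin2\pi\Z$, and
$L(\theta)=\ii\theta I_\alpha+O(\theta^2)$. So the poles cancel in
$$
T(\theta):=\Gamma(\theta)-\iota L(\theta)^{-1}\iota^*,
$$
and $T(\theta)$ is periodic and holomorphic in a strip around $\R$. For real
$\theta$ it is self-adjoint and its complex conjugate is $T(-\theta)$. The
coefficients in $T(\theta)=\sum_jT_je^{\ii j\theta}$ are thus real and compact,
decay exponentially, and satisfy $T_{-j}=T_j^*$.

It suffices to check the equivalence on each Fourier mode
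$\theta\in(2\pi/k)\Z$. For $\theta\notin2\pi\Z$ it is the definition of
$T(\theta)$. For $\theta=0$ either side implies $\iota^*w=0$. In that case
$D_\theta e^{-\ii\theta\phi}T(\theta)w=e^{-\ii\theta\phi}w$ for small
$\theta\ne0$, and in the limit $DT(0)w=w$. The solutions of $Du=w$ are then the
functions $\iota\zeta+T(0)w$ with $\zeta\in V$, as required.
\end{proof}

\subsection*{The nonlinear term}

Let $\lambda>0$ be a Lipschitz constant for $\nabla H$ as a function of
$x\in V$. By Lemma~\ref{le:green} there are an integer $r$ and an orthogonal
projection $P$ on $\sH$, of finite even rank $l$, such that the symmetric
convolutions
$$
S_j:=\begin{cases}PT_jP,&|j|\le r,\\0,&|j|>r,\end{cases}
\qquad R:=T-S
$$
satisfy
\begin{equation}\label{eq:R}
\sum_j\|R_j\|\le\frac1{2\lambda},\qquad \sum_j|j|\,\|R_j\|<\infty .
\end{equation}
These choices do not depend on $k$.

For $u\in L^2(M_k,V)$ the contraction principle gives a unique solution
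$w\in L^2(M_k,V)$ of
\begin{equation}\label{eq:w}
w=\nabla H(u+Rw).
\end{equation}
It satisfies $|w|\le\sup|\nabla H|$ pointwise. Define
$$
\sN(u,R,H):=\tfrac12\inner{w}{Rw}-\int_{M_k}H(u+Rw)\,\sigma .
$$
This definition still makes sense if $R$ is replaced by any symmetric operator
of norm at most $1/(2\lambda)$, or if $H$ is multiplied by a measurable
function $M_k\to[0,1]$. Along a line segment of such triples $(u,R,H)$ the
solution $w$ varies in a Lipschitz manner. The derivative of the right hand
side with respect to $w$ is $R(w-\nabla H(u+Rw))$, which vanishes. Hence the
derivative of $\sN$ along the segment is
\begin{equation}\label{eq:variation}
\dot\sN=-\inner{w}{\dot u}-\tfrac12\inner{w}{\dot Rw}
-\int_{M_k}\dot H(u+Rw)\,\sigma .
\end{equation}

Now let
$$
Y_k:=(V\times P\sH\times P\sH)^{\Z/k},
$$
and write its elements as $z=(\zeta,\xi,\chi)$ with $\zeta_t=(q_t,p_t)$. We
regard $V$ as the subspace of $Y_k$ on which $\zeta$ is constant and
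$\xi=\chi=0$. Define
$$
u(z):=\iota\zeta+\xi+\tfrac12S\chi,\qquad N_k(z):=\sN(u(z),R,H),
$$
and
\begin{equation}\label{eq:Phi}
\Phi_k(z):=\sum_{t\in\Z/k}\Bigl(p_t\cdot(q_{t+1}-q_t)+\inner{\xi_t}{\chi_t}\Bigr)
+N_k(z).
\end{equation}
The function $N_k$ is bounded. By~\eqref{eq:variation} its gradient is bounded
and Lipschitz. The quadratic form in~\eqref{eq:Phi} has kernel $V$, and
$\Phi_k$ is invariant under translation by $\Lambda\subset V$.

\begin{proposition}\label{prop:model}
The critical points of $\Phi_k$ on $Y_k/\Lambda$ are in bijection with the
contractible solutions of~\eqref{eq:fueter} on $M_k$. The critical values are
the actions of these solutions.
\end{proposition}

\begin{proof}
Let $w$ be the solution of~\eqref{eq:w} for $u=u(z)$.
By~\eqref{eq:variation}, the point $z$ is critical if and only if
\begin{equation}\label{eq:crit}
L\zeta=\iota^*w,\qquad \chi=Pw,\qquad \xi=\tfrac12Sw .
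\end{equation}
In that case $f:=u(z)+Rw$ equals $\iota\zeta+Tw$, and so $Df=w=\nabla H(f)$ by
Lemma~\ref{le:green}. Elliptic regularity shows that $f$ is smooth.

Conversely, let $f:M_k\to V$ be a solution and put $w:=\nabla H(f)$.
Lemma~\ref{le:green} gives a unique $\zeta$ with $L\zeta=\iota^*w$ and
$f=\iota\zeta+Tw$. Define $\xi$ and $\chi$ by~\eqref{eq:crit}. Then
$f=u(z)+Rw$, so $w$ solves~\eqref{eq:w} and $z$ is critical. The two
constructions are inverse to each other and commute with $\Lambda$. Finally,
$$
\inner{Df}{f}=\inner{w}{\iota\zeta+Tw}
=\inner{L\zeta}{\zeta}+2\inner{\xi}{\chi}+\inner{w}{Rw},
$$
which gives $\sA_H(f)=\Phi_k(z)$.
\end{proof}

\subsection*{Cutting and pasting}

Let $z,z'$ be sequences of period $k$ and let $0\le t\le k$. Define a sequence
$z\#_tz'$ of period $2k$ by
$$
(z\#_tz')_i:=\begin{cases}z_i,&t\le i<t+k,\\ z'_i,&t+k\le i<t+2k.\end{cases}
$$
Thus $z\#_{t+1}z'$ arises from $z\#_tz'$ by exchanging the entries at the
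positions $t$ and $t+k$, and $z\#_kz'=z'\#_0z$.

\begin{lemma}\label{le:cut}
There is a constant $C>0$, independent of $k$ and $t$, such that the following
holds. If $z,z'\in Y_k$, and $U\in Y_{2k}$ agrees with $z\#_tz'$ except possibly
at the positions $t$ and $t+k$, then
$$
\bigl|N_{2k}(U)-N_k(z)-N_k(z')\bigr|\le C .
$$
\end{lemma}

\begin{proof}
Let $\varrho$ be the permutation of $\Z/2k$ with the two cycles
$(t,\dots,t+k-1)$ and $(t+k,\dots,t+2k-1)$. Define
$(R'w)_i:=\sum_jR_jw_{\varrho^j(i)}$. Under the isometry $\#_t$ the operator
$R'$ corresponds to $R\oplus R$. Hence
$$
N_k(z)+N_k(z')=\sN(u',R',H),\qquad u':=u(z)\#_tu(z').
$$
We have $\varrho^j(i)=i+j$ for all but at most $2|j|$ values of $i$. So every
$w$ with $|w|\le\sup|\nabla H|$ satisfies
$$
|\inner{w}{(R'-R)w}|\le4\sup|\nabla H|^2\sum_j|j|\,\|R_j\| .
$$
By~\eqref{eq:R} and~\eqref{eq:variation}, the difference
$\sN(u',R',H)-\sN(u',R,H)$ is bounded independently of $k$ and $t$.

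The sequences $u'$ and $u(U)$ agree at all positions whose distance from $t$
and $t+k$ exceeds $r$. The remaining positions correspond to a set
$A\subset M_{2k}$ of volume at most $4r+2$. Let $H'$ equal zero over $A$ and
$H$ elsewhere. By~\eqref{eq:variation}, replacing $H$ by $H'$ changes $\sN$ by
at most $(4r+2)\sup|H|$. On the other hand, $\sN(u,R,H')$ does not depend on
$u|_A$. Therefore
$$
|\sN(u',R,H)-\sN(u(U),R,H)|\le2(4r+2)\sup|H| .
$$
The two estimates together give the assertion.
\end{proof}

From now on $C$ denotes the constant of Lemma~\ref{le:cut}.

\section{The gluing map}\label{sec:glue}

Pasting two sequences changes the quadratic form in~\eqref{eq:Phi} by an
indefinite term. We compensate for this with auxiliary variables. For $j\ge0$
put $s_j:=n(2^j-1)$ and
$$
\tF_j:=Y_{2^j}\times\R^{s_j},\qquad \Psi_j(z,\eta):=\Phi_{2^j}(z)-|\eta|^2 .
$$
The number $s_j$ is even and $s_{j+1}=2s_j+n$. The function $\Psi_j$ has the
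same critical points and critical values as $\Phi_{2^j}$. Let
$Q_j:=\Psi_j-N_{2^j}$ be its quadratic part. For $\rho>0$ define
$$
B_\rho:=\bigl\{(z,\eta)\in\tF_j\;\big|\;|q_t|\le\rho,\ |p_t|\le\rho
\text{ for all }t\bigr\}.
$$

Fix $j$ and write $k:=2^j$. For $Z=(z,\eta)$ and $Z'=(z',\eta')$ in $\tF_j$ put
$$
d:=\tfrac12(q_0-q'_0),\qquad d':=\tfrac12(p_{-1}-p'_{-1}).
$$
Only two terms of~\eqref{eq:Phi} change under pasting. Comparing them, we find
\begin{equation}\label{eq:defect}
Q_{j+1}(z\#_0z',\eta,\eta',\eta'')=Q_j(Z)+Q_j(Z')-4d\cdot d'-|\eta''|^2
\end{equation}
for every $\eta''\in\R^n$. The {\bf gluing map} is the linear map
$$
G:\tF_j\times\tF_j\to\tF_{j+1},\qquad
G(Z,Z'):=\bigl(z\#_0z',\,\eta,\,\eta',\,2(d'-d)\bigr).
$$
By~\eqref{eq:defect} it satisfies
\begin{equation}\label{eq:strict}
Q_{j+1}(G(Z,Z'))\le Q_j(Z)+Q_j(Z')-2|d|^2-2|d'|^2 .
\end{equation}

\begin{proposition}\label{prop:homotopy}
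There is a continuous family of linear maps
$G_\theta:\tF_j\times\tF_j\to\tF_{j+1}$, $0\le\theta\le1$, with the following
properties.

\smallskip\noindent{\bf (i)}
$G_0(Z,Z')=G(Z,Z')$ and $G_1(Z,Z')=G(Z',Z)$.

\smallskip\noindent{\bf (ii)}
$G_\theta(\mu,\mu)=\mu$ for $\mu\in V$.

\smallskip\noindent{\bf (iii)}
$\Psi_{j+1}(G_\theta(Z,Z'))\le\Psi_j(Z)+\Psi_j(Z')+C$.

\smallskip\noindent{\bf (iv)}
$G_\theta(B_\rho\times B_\rho)\subset B_\rho$ for every $\rho>0$.
\end{proposition}

\begin{proof}
We move the cut once around the circle. At each moment the component in
$Y_{2k}$ will agree with some $z\#_tz'$ away from the positions $t$ and $t+k$.
By Lemma~\ref{le:cut}, property~(iii) then follows from the inequality
\begin{equation}\label{eq:Qineq}
Q_{j+1}(G_\theta(Z,Z'))\le Q_j(Z)+Q_j(Z').
\end{equation}

\medskip\noindent{\bf Step~1.}
{\it We move the cut across one of the vectors $q_t$, $p_t$.}

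\medskip\noindent
Interlace the coordinates by $x_{2t}:=q_t$ and $x_{2t+1}:=p_t$, and define $x'$
in the same way. With $\eps_i:=(-1)^{i+1}$ we have
$$
\sum_{t\in\Z/k}p_t\cdot(q_{t+1}-q_t)
=\sum_{i\in\Z/2k}\eps_i\,x_i\cdot x_{i+1}=:\beta(x).
$$
Put $m_i:=\frac12(x_i+x_i')$ and $d_i:=\frac12(x_i-x_i')$. For $0\le\nu<2k$ and
$0\le\theta\le1$ let
$$
\kappa_i:=\begin{cases}-1,&0\le i<\nu,\\ 1-2\theta,&i=\nu,\\
1,&\nu<i<2k,\end{cases}\qquad \kappa_{i+2k}:=-\kappa_i .
$$
Define an interlaced sequence of period $4k$ by $U_i:=m_i+\kappa_id_i$. The
mixed terms in $\beta(U)$ cancel because $\kappa_{i+2k}=-\kappa_i$. Hence
$$
\beta(U)-\beta(x)-\beta(x')
=2\sum_{i\in\Z/2k}\eps_i(\kappa_i\kappa_{i+1}-1)\,d_i\cdot d_{i+1}
=-4\,d_\nu\cdot e,
$$
where
$$
e:=(1-\theta)\eps_{\nu-1}d_{\nu-1}+\theta\eps_\nu d_{\nu+1}.
$$
We take $\eta'':=2(e-d_\nu)$. Then $-4d_\nu\cdot e-|\eta''|^2\le0$,
so~\eqref{eq:Qineq} holds along this path. Each $U_i$ is a convex combination
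of $x_i$ and $x'_i$, and $\eta''$ depends only on $x-x'$. This gives~(ii)
and~(iv).

\medskip\noindent{\bf Step~2.}
{\it We join these paths.}

\medskip\noindent
The path for $\nu=0$ starts at $G$. The end of the path for $\nu$ and the
beginning of the path for $\nu+1$ have the same sequence $U$, and their vectors
$\eta''$ agree up to a sign that depends only on $\nu$. Since $n$ is even, we
can correct the sign by a path in $\mathrm{SO}(n)$.

After the path for $\nu=2t+1$ we must exchange $(\xi_t,\chi_t)$ with
$(\xi'_t,\chi'_t)$. Since $l$ is even, the exchange of the two factors of
$P\sH\times P\sH$ is joined to the identity by a path in $\mathrm{SO}(2l)$.
Apply this path to $(\xi_t,\xi_t')$ and to $(\chi_t,\chi_t')$ simultaneously.
This preserves $\inner{\xi_t}{\chi_t}+\inner{\xi'_t}{\chi'_t}$, and it leads to
the sequence $z\#_{t+1}z'$.

When $t=k-1$ has been treated, we have reached
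$(z'\#_0z,\eta,\eta',2(d-d'))$. A path in $\mathrm{SO}(2s_j)$ exchanges $\eta$
and $\eta'$, and we arrive at $G(Z',Z)$. None of the paths inserted in this
step affects~\eqref{eq:Qineq}, (ii) or~(iv).
\end{proof}

\section{Squaring the fundamental class}\label{sec:square}

All chains are singular chains with coefficients in $\Z_2$. For the cross
product we use the shuffle formula, which commutes with the exchange of the two
factors on the chain level. Let
$$
\pi:\tF_j\to F_j:=\tF_j/\Lambda
$$
be the projection. The sublevel sets $\{\Psi_j\le a\}$ are denoted by $\tF_j^a$
and $F_j^a$.

\subsection*{The fundamental class}

Write $\tF_j=V\oplus E_j^+\oplus E_j^-$, where $E_j^\pm$ are the positive and
negative spectral subspaces of $Q_j$. Then $F_j=X\times E_j^+\times E_j^-$. The
form $\frac12\inner{L\zeta}{\zeta}$ changes sign under $p\mapsto-p$ and has a
kernel of dimension $2n$. Hence $\dim E_j^-=n(2^j-1)+2^jl+s_j$, and
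\begin{equation}\label{eq:dim}
\dim E_{j+1}^-=2\dim E_j^-+2n .
\end{equation}
Since $X$ is compact and $\nabla N_{2^j}$ is bounded, $\Psi_j$ satisfies the
Palais--Smale condition on $F_j$. In particular, if $[a,a']$ contains no
critical value, then $F_j^a$ is a deformation retract of $F_j^{a'}$.

On the submanifold $X\times E_j^-$ the function $\Psi_j$ is bounded above and
tends to $-\infty$ at infinity. So the fundamental class of this submanifold
defines an element
$$
\omega_j^a\in H_*(F_j,F_j^a)
$$
for each $a\in\R$. For $a<a'$ the natural map sends $\omega_j^a$ to
$\omega_j^{a'}$.

We may replace $X\times E_j^-$ by $W/\Lambda$, where $W\supset V$ is any linear
subspace of dimension $2n+\dim E_j^-$ such that $Q_j$ is negative definite on
$W/V$. Indeed, $W/V$ is the graph of a linear map $E_j^-\to E_j^+$. Scaling
this map to zero deforms $W$ to $V\oplus E_j^-$ through subspaces of the same
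kind.

If $a>\sup N_{2^j}$ then $\omega_j^a=0$. If $a<\inf N_{2^j}$ then $F_j^a$ is
disjoint from $X\times E_j^+\times\{0\}$, and projection onto $X\times E_j^-$
shows that $\omega_j^a\ne0$. Thus
$$
c_j:=\inf\{a\in\R\,|\,\omega_j^a=0\}
$$
is finite. By the deformation property it is a critical value of $\Psi_j$.

\begin{definition}\label{def:lift}
Let $a<b$ and $\rho>0$. An {\bf $(a,b,\rho)$-lift} of $\omega_j$ is a chain
$\cx$ in $\tF_j^b\cap B_\rho$ such that $\p\cx$ lies in $\tF_j^a$ and $\pi\cx$
represents $\omega_j^a$.
\end{definition}

\subsection*{The square of a lift}

\begin{proposition}\label{prop:square}
Assume that $\omega_j$ has an $(a,b,\rho)$-lift, and put $a':=a+b+C$. Then the
following holds.

\smallskip\noindent{\bf (i)}
$c_{j+1}\le a'+4\rho^2$.

\smallskip\noindent{\bf (ii)}
If the interval $[2a+C,a']$ contains no critical value of $\Psi_{j+1}$, then
$\omega_{j+1}$ has a $(2a+C,2b+C,\rho)$-lift.
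\end{proposition}

\begin{proof}
Let $\cx$ be the given lift. For chains $\cy,\cy'$ in $F_j$ choose chains
$\tilde\cy,\tilde\cy'$ in $\tF_j$ that project to them, and define
$$
\cy*\cy':=\sum_{\mu\in\Lambda}\pi G\bigl(\tilde\cy\times(\tilde\cy'+\mu)\bigr)
\in C_*(F_{j+1})/C_*(F_{j+1}^{a'}).
$$
Here $\tilde\cy'+\mu$ denotes the translate of $\tilde\cy'$ by $\mu$.
By~\eqref{eq:strict} and Lemma~\ref{le:cut}, only finitely many terms are
nonzero. By Proposition~\ref{prop:homotopy}~(ii), the sum does not depend on
the choices. So $*$ is a bilinear chain map. It vanishes when $\cy$ lies in
$F_j^{b_1}$ and $\cy'$ lies in $F_j^{b_2}$ with $b_1+b_2+C\le a'$.

\medskip\noindent{\bf Step~1.}
{\it The relative cycle $\pi\cx*\pi\cx$ represents $\omega_{j+1}^{a'}$.}

\medskip\noindent
Given a large number $h$, let $\cz$ be a chain in $X\times E_j^-$ that
represents the fundamental class relative to $\{\Psi_j\le-h\}$. By assumption,
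$$
\pi\cx+\cy=\cz+\p\cw
$$
for a chain $\cy$ in $F_j^a$ and a chain $\cw$ in $F_j$. Two choices of $\cz$,
for possibly different values of $h$, differ by a chain in $F_j^a$ and the
boundary of a chain in $X\times E_j^-$. So we can keep $\cw$ in a fixed
sublevel set while $h$ tends to infinity. For large $h$ we then have
$\cw*\p\cz=\p\cz*\cw=0$. The products of $\cy$ with $\pi\cx$ and with itself
vanish as well. Hence
$$
\pi\cx*\pi\cx=(\cz+\p\cw)*(\cz+\p\cw)
=\cz*\cz+\p\bigl(\cw*(\cz+\p\cw)+\cz*\cw\bigr).
$$

Now let $W:=(V\oplus E_j^-)\times(V\oplus E_j^-)$, and let $\Delta\subset W$ be
the diagonal copy of $V$. On $W$ the right hand side of~\eqref{eq:strict} is
nonpositive. It vanishes only if $Z,Z'\in V$ and $d=d'=0$, that is, on
$\Delta$. Therefore $G$ is injective on $W$, it maps $\Delta$ onto $V$, and
$Q_{j+1}$ is negative definite on $G(W)/V$. By~\eqref{eq:dim}, this quotient
has the same dimension as $E_{j+1}^-$. So the fundamental class of
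$G(W)/\Lambda$ is $\omega_{j+1}^{a'}$.

The sum defining $\cz*\cz$ is the image under $G$ of the full preimage of
$\cz\times\cz$ under the covering $W/\Lambda\to(X\times E_j^-)^2$. For large
$h$ this preimage has local degree one at every point of the relatively compact
set where $\Psi_{j+1}\circ G>a'$. Thus $\cz*\cz$ represents
$\omega_{j+1}^{a'}$, and Step~1 follows.

\medskip\noindent{\bf Step~2.}
{\it The relative cycle $\pi G(\cx\times\cx)$ represents $\omega_{j+1}^{a'}$.}

\medskip\noindent
We have $\pi\cx*\pi\cx=\sum_\mu\pi G(\cx\times(\cx+\mu))$, and each term is a
cycle relative to $F_{j+1}^{a'}$. By parts~(i) and~(ii) of
Proposition~\ref{prop:homotopy},
$$
\pi G\bigl(\cx\times(\cx-\mu)\bigr)=\pi G\bigl((\cx+\mu)\times\cx\bigr)
=\pi G_1\bigl(\cx\times(\cx+\mu)\bigr).
$$
By part~(iii), the homotopy $G_\theta$ keeps the boundary of
$\cx\times(\cx+\mu)$ in $\tF_{j+1}^{a'}$. So the terms for $\mu$ and $-\mu$ are
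homologous. For $\mu\ne0$ these are two different terms, and they cancel
modulo two. Only the term $\mu=0$ is left, so Step~2 follows from Step~1.

\medskip\noindent{\bf Step~3.}
{\it We prove~(i).}

\medskip\noindent
For $Z,Z'\in B_\rho$ we have $|d|\le\rho$ and $|d'|\le\rho$.
By~\eqref{eq:defect} and Lemma~\ref{le:cut},
$$
\Psi_{j+1}(z\#_0z',\eta,\eta',\eta'')
\le\Psi_j(Z)+\Psi_j(Z')+C+4\rho^2-|\eta''|^2
$$
for every $\eta''\in\R^n$. Since $n>0$, we can translate the chain
$G(\cx\times\cx)$ along a ray in the variable $\eta''$. During this motion its
boundary stays in $\tF_{j+1}^{a'+4\rho^2}$, and eventually the whole chain lies
in that set. By Step~2, the class $\omega_{j+1}^{a'+4\rho^2}$ is zero.

\medskip\noindent{\bf Step~4.}
{\it We prove~(ii).}

\medskip\noindent
Let $\Pi$ be the prism operator of the homotopy $G_\theta$, so that
$\p\Pi+\Pi\p=G_0+G_1$ on chains. Define
$$
\cx':=G(\cx\times\cx)+\Pi(\p\cx\times\cx).
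$$
Since $G_1(\p\cx\times\cx)=G(\cx\times\p\cx)$, we obtain
$$
\p\cx'=\Pi(\p\cx\times\p\cx).
$$
By parts~(iii) and~(iv) of Proposition~\ref{prop:homotopy}, the chain $\cx'$
lies in $\tF_{j+1}^{2b+C}\cap B_\rho$ and its boundary lies in
$\tF_{j+1}^{2a+C}$. Moreover, $\Pi(\p\cx\times\cx)$ lies in $\tF_{j+1}^{a'}$.
So $\pi\cx'$ represents $\omega_{j+1}^{a'}$ by Step~2. The hypothesis of~(ii)
implies that the map
$$
H_*(F_{j+1},F_{j+1}^{2a+C})\to H_*(F_{j+1},F_{j+1}^{a'})
$$
is an isomorphism. Therefore $\pi\cx'$ represents $\omega_{j+1}^{2a+C}$, and
$\cx'$ is the required lift.
\end{proof}

\section{Proof of the main theorems}\label{sec:proof}

It remains to find a lift with which the iteration can start.

\begin{lemma}\label{le:start}
Assume that $\Psi_j$ has at most countably many critical points on $F_j$. Let
$a<c_j$ be such that $[a,c_j)$ contains no critical value. Then $\omega_j$ has
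an $(a,c_j+1,\rho)$-lift for some $\rho>0$.
\end{lemma}

\begin{proof}
Write $c:=c_j$. The critical set at level $c$ is compact and countable. So it
is covered by finitely many small open balls whose boundary spheres do not meet
it. Remove from each ball the closures of the preceding ones. The union of the
resulting disjoint sets is an open neighborhood $\mathcal{U}$ of this critical
set, over which $\pi$ has a continuous section.

By the deformation lemma (see~\cite[Lemma~2.3]{W}) there are a number
$0<\eps<\min\{1,c-a\}$ and a deformation of $F_j$ that does not increase
$\Psi_j$ and carries $F_j^{c+\eps}$ into $F_j^{c-\eps}\cup\mathcal{U}$. Since
$\omega_j^{c+\eps}=0$, the class $\omega_j^a$ has a representative in
$F_j^{c+\eps}$. After deforming and subdividing it, we can write it as
$\cy+\cy'$, where $\cy$ lies in $\mathcal{U}\cap F_j^{c+\eps}$ and $\cy'$ lies
in $F_j^{c-\eps/2}$. Then $\cy$ represents $\omega_j^{c-\eps/2}$.

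Lift $\cy$ to $\tF_j$ by the section. The deformation retraction of
$F_j^{c-\eps/2}$ onto $F_j^a$ also lifts to $\tF_j$. Add to the lift of $\cy$
the chain swept out by its boundary under this retraction. The result is a
chain $\cx$ in $\tF_j^{c+1}$ with boundary in $\tF_j^a$. Its projection
represents $\omega_j^{c-\eps/2}$, and hence also $\omega_j^a$. As $\cx$ has
compact support, it lies in some $B_\rho$.
\end{proof}

\begin{proof}[Proof of Theorem~B]
Suppose that both~(a) and~(b) fail. By Proposition~\ref{prop:model}, each
$\Psi_j$ has at most countably many critical points, and the set
$$
\Sigma:=\bigl\{2^{-j}c\;\big|\;j\ge0,\ c\text{ is a critical value of }\Psi_j
\bigr\}
$$
is finite. Since $2^{-j}c_j\in\Sigma$, there is a number $\bar c$ such that
\begin{equation}\label{eq:cbar}
c_j=2^j\bar c\qquad\text{for infinitely many }j .
\end{equation}
Choose $\delta>0$ with $\Sigma\cap[\bar c-\delta,\bar c)=\emptyset$. Then choose
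$m$ such that $c_m=2^m\bar c$ and $2^m\delta\ge4(C+1)$. Define
$$
a_m:=2^m(\bar c-\delta),\qquad b_m:=2^m\bar c+1,
$$
and, for $j\ge m$,
$$
a_{j+1}:=2a_j+C,\qquad b_{j+1}:=2b_j+C .
$$
Then $a_j\ge2^j(\bar c-\delta)$ and
$$
a_j+b_j+C=2^{j-m}(a_m+b_m+2C)-C\le2^{j+1}\bigl(\bar c-\tfrac14\delta\bigr).
$$
So, for every $j\ge m$, the interval $[2a_j+C,\,a_j+b_j+C]$ contains no
critical value of $\Psi_{j+1}$.

By Lemma~\ref{le:start}, the class $\omega_m$ has an $(a_m,b_m,\rho)$-lift for
some $\rho$. By Proposition~\ref{prop:square}~(ii) and induction, $\omega_j$
has an $(a_j,b_j,\rho)$-lift for every $j\ge m$, with the same $\rho$. Now
Proposition~\ref{prop:square}~(i) gives
$$
c_{j+1}\le2^{j+1}\bigl(\bar c-\tfrac14\delta\bigr)+4\rho^2
$$
for all $j\ge m$. For large $j$ this contradicts~\eqref{eq:cbar}. Hence~(a)
or~(b) holds.

A solution on $M_k$ has at most $k$ translates under the deck group. So~(a)
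implies that there are infinitely many geometrically distinct subharmonics.
So does~(b), because the mean action is unchanged by lifts and deck
transformations.
\end{proof}

\begin{proof}[Proof of Theorem~A]
By Lemma~\ref{le:torus} every surjective homomorphism $\alpha:\Z^3\to\Z$ is
regular. So the first assertion follows from Theorem~B.

For the second, choose $\alpha$ such that $\alpha(\gamma)\ne0$ for all
$\gamma\in\Z^3$ with $0<|\gamma|\le\ell$. By assumption each $M_{2^j}$ carries
only finitely many contractible solutions, so alternative~(b) holds. Hence
there are arbitrarily large $j$ for which $M_{2^j}$ carries a contractible
solution $f$ that is not the lift of a contractible solution on $M_{2^{j-1}}$.

The group of periods of $f$ in $\Z^3$ contains $\alpha^{-1}(2^j\Z)$, and so it
equals $\alpha^{-1}(2^i\Z)$ for some $i\le j$. Thus $f$ descends to $M_{2^i}$.
The descended map induces a homomorphism of fundamental groups with finite
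image. Since $X$ is aspherical and $\pi_1(X)$ is torsion free, that map is
contractible. Therefore $i=j$. If $2^j$ exceeds $|\alpha(\gamma)|$ for all
$|\gamma|\le\ell$, then $f$ has no nonzero period of length at most $\ell$.
\end{proof}

\appendix

\section{Regular classes}\label{app:regular}

\begin{lemma}\label{le:torus}
For a constant frame on $\R^3/\Z^3$, every surjective homomorphism
$\alpha:\Z^3\to\Z$ is regular.
\end{lemma}

\begin{proof}
Regard $\alpha$ as a primitive integer covector and take $\phi=\alpha$. Then
$\lambda_a=\alpha(v_a)$, so $I_\alpha\ne0$. A function with
$\psi\circ\tau=e^{\ii\theta}\psi$ is a Fourier series with frequencies
$\kappa\in\theta\alpha+2\pi\Z^3$. On the mode $\kappa$ the operator $D$ acts by
$\ii(\kappa(v_1)I+\kappa(v_2)J+\kappa(v_3)K)$, which is invertible unless
$\kappa=0$. So $D\psi=0$ implies that $\psi$ is constant.
\end{proof}

\begin{lemma}\label{le:bundle}
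Let $M$ be an oriented $\T^2$-bundle over the circle. Then $M$ has a volume
preserving frame for which the class of the projection to the circle is
regular.
\end{lemma}

\begin{proof}
Write $M_\infty=\R\times\T^2$ and $\tau(t,y)=(t+1,gy)$ with
$g\in\mathrm{SL}(2,\Z)$. Take $\phi=t$ and $\sigma=dt\wedge dy_1\wedge dy_2$.
Choose a smooth map $A:\R\to\mathrm{SL}(2,\R)$ with $A(t+1)=gA(t)$. For
$\kappa>0$ the vector fields
$$
v_1:=\p_t,\qquad v_2:=\kappa A(t)e_1,\qquad v_3:=\kappa A(t)e_2
$$
descend to $M$ and preserve $\sigma$, and $I_\alpha=I$. The fields $v_2$ and
$v_3$ commute. Their brackets with $v_1$ are linear combinations of $v_2$ and
$v_3$, whose coefficients are periodic functions of $t$ that do not depend on
$\kappa$.

Let $\psi\circ\tau=e^{\ii\theta}\psi$ with $\theta\in\R$, and let $\bar\psi$ be
the mean value of $\psi$ over the fibres. All norms below are $L^2$ norms over
$\Omega$. Put $E:=\|\p_{v_2}\psi\|^2+\|\p_{v_3}\psi\|^2$. As in the energy
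identity of~\cite{HNS}, we integrate the formula
$$
D^2=-\sum_a\p_{v_a}^2+I[\p_{v_2},\p_{v_3}]+J[\p_{v_3},\p_{v_1}]
+K[\p_{v_1},\p_{v_2}]
$$
against $\psi$. The commutator terms applied to $\psi$ have mean value zero on
each fibre. Hence
$$
\|D\psi\|^2\ge\|\p_t\psi\|^2+E-c\,\|\psi-\bar\psi\|\,E^{1/2}
\ge\|\p_t\psi\|^2+\bigl(1-c'/\kappa\bigr)E ,
$$
where the second step is the Poincar\'e inequality on the fibres. The constants
$c$ and $c'$ do not depend on $\kappa$ or $\theta$. For $\kappa>c'$ the
equation $D\psi=0$ forces $\psi$ to be constant.
\end{proof}

\end{document}
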